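\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Mythm}{Theorem}
\renewcommand{\theMythm}{\Roman{Mythm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title[Dynamical Cantor sets]{A short proof of the quasiconformal equivalence of dynamical Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cantor sets, Julia sets, Quasiconformal maps}
\subjclass[2020]{Primary 30C62, Secondary 37F10.}

\begin{abstract}
Shiga proved that the complement of a hyperbolic Cantor Julia set is quasiconformally equivalent to the complement of the middle one-third Cantor set.
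We give a short proof, which produces a quasiconformal mapping of the whole sphere.
We minimize the Hausdorff distance to the middle one-third Cantor set over a compact family of mappings, and show that the minimum is at most one third of itself.
A variant of the argument gives Shiga's dilatation estimate for random Cantor sets.
\end{abstract}
\maketitle

\section{Introduction}
For a Cantor set $E$ in the Riemann sphere $\Chat$, we write $X_E$ for the domain $\Chat\setminus E$.
All these domains are homeomorphic, and one may ask which of them are quasiconformally equivalent to $X_{\cC}$, where $\cC\subset[0,1]$ is the middle one-third Cantor set.
The main theorem of Shiga's paper \cite{Shiga} says that this is so when $E$ is the Julia set of a hyperbolic rational function.
Our purpose is to give a simple proof of that theorem, in the following form (the terms are explained in \S2).

\begin{Mythm}\label{Thm:Julia}
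If the Julia set $\cJ$ of a hyperbolic rational function $f$ of degree $d>1$ is a Cantor set, then some quasiconformal self-mapping of $\Chat$ sends $\cJ$ onto $\cC$.
In particular, $X_{\cJ}$ and $X_{\cC}$ are quasiconformally equivalent.
\end{Mythm}

We know of two earlier proofs.
Shiga exhausts the Fatou set, shows that the pieces of the exhaustion become small and fall into finitely many conformal classes, and matches them with unions of pairs of pants in $X_{\cC}$.
He then glues along infinitely many curves, and uses a theorem of \cite{ShigaSchottky} to pass from the ideal boundary to the whole surface.

The other proof, which also gives a mapping of the sphere, combines three theorems.
The set $\cJ$ is uniformly perfect (\cite{Hinkkanen}, \cite{MR}).
It is uniformly disconnected, by a distortion argument (\cite{HP}, \cite{FV}; see the survey \cite{FVsurvey} \S2.3).
Finally, MacManus showed that every compact planar set with these two properties is a quasiconformal image of $\cC$ (\cite{MacManus} Theorem 3).
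The construction of the mapping is contained in this last theorem.

Our proof uses none of these results.
We cut $\cJ$ into finitely many pieces, each of which is a union of at least two conformal copies of pieces.
For a suitable $K$, let $\rho$ measure how close to $\cC$ the pieces can be brought by $K$-quasiconformal mappings.
One substitution gives $\rho\leq\rho/3$, so that $\rho=0$.
The contraction comes from $\cC$ alone.
Hence we need no distortion estimate, and we never have to show that preimages of disks shrink.
No gluing or removability theorem is needed either.

The same substitution replaces the computations with pairs of pants in \cite{Shiga} \S4, and gives the second theorem of that paper.

\begin{Mythm}\label{Thm:Random}
Let $\omega=(q_n)_{n=1}^\infty$ and $\widetilde\omega=(\tilde q_n)_{n=1}^\infty$ be sequences in $[\delta,1)$, where $\delta>0$.
Put $t_n=\log\frac{1-\tilde q_n}{1-q_n}$, and assume that $T=\sup_n|t_n|$ is finite.
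Then there is a self-mapping $\varphi$ of $\Chat$ with $\varphi(E(\omega))=E(\widetilde\omega)$ such that
\begin{enumerate}
\item $\varphi$ is $\exp(C(\delta)T)$-quasiconformal, where $C(\delta)$ depends only on $\delta$;
\item if $t_n\to0$, then for each $\varepsilon>0$ the mapping $\varphi$ is $(1+\varepsilon)$-quasiconformal on some neighborhood of $E(\omega)$.
\end{enumerate}
\end{Mythm}

We also recover Corollary 1.1 of \cite{Shiga}, without appealing to \cite{ShigaSchottky}.

\begin{Cor}\label{Cor:Schottky}
Let $\cJ$ be as in Theorem \ref{Thm:Julia}, and let $\Lambda$ be the limit set of a Schottky group of rank at least two.
Then some quasiconformal self-mapping of $\Chat$ sends $\cJ$ onto $\Lambda$.
\end{Cor}

The statements above are known, and the tools have the following sources.
The reduction to finitely many conformal types is Shiga's idea.
The substitution is one step of the pullback argument of Sullivan and Thurston, and nested constructions of this kind go back at least to Gehring and V\"ais\"al\"a \cite{GV}.
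For a single iterated function system on a disk or a ball, they were used by Fletcher \cite{Fletcher} and by Fletcher and Vellis (\cite{FV} Theorem 1.3).
Contraction in the Hausdorff distance is Hutchinson's device \cite{Hutchinson}, and the use of flows to produce quasiconformal mappings is classical (cf. \cite{Reimann}).
What we add is the extremal argument of Proposition \ref{Pro:criterion} and the direct reduction of Theorem \ref{Thm:Julia} to it.

\section{Preliminaries}
\subsection{Complex dynamics}
Let $f$ be a rational function of degree $d>1$, with iterates $f^n$, Fatou set $\cF$ and Julia set $\cJ$.
It is \emph{hyperbolic} if every critical orbit converges to an attracting cycle.
This is equivalent to expansion on $\cJ$ (\cite{CG} V.2).
Besides the invariance $f^{-1}(\cJ)=\cJ$, we use one textbook fact.

\begin{Pro}[\cite{Milnor} Corollary 14.2]\label{Pro:onto}
If an open set $U$ meets $\cJ$, then $f^n(U)\supset\cJ$ for all sufficiently large $n$.
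\end{Pro}

\subsection{Random Cantor sets}
Let $\omega=(q_n)_{n=1}^\infty$ be a sequence in $(0,1)$.
Start from $[0,1]$, and at the $n$-th stage delete from each remaining interval its open middle part of relative length $q_n$.
The set which is left is denoted by $E(\omega)$, and is called a random Cantor set in \cite{Shiga}.

\subsection{Quasiconformal mappings and systems of disks}
Fix a closed round disk $\Delta\subset\C$, with interior $\Delta^\circ$.
Let $\cQ_K$ be the set of $K$-quasiconformal self-mappings of $\Chat$ which are the identity outside $\Delta$.
They map $\Delta$ onto itself.
The $K$-quasiconformal self-mappings of $\Chat$ fixing three given points form a compact set under uniform convergence (\cite{LV} II.5), so $\cQ_K$ is compact.

By an \emph{embedding} we mean a function which is holomorphic and injective on a neighborhood of $\Delta$.
A \emph{system} is a finite family $(g_1,\dots,g_p)$ of embeddings such that the sets $g_k(\Delta)$ are pairwise disjoint and lie in $\Delta^\circ$.
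The next lemma is a case of the disk theorem of Palais and Cerf (cf. \cite{Hirsch} Chapter 8).
We include the usual proof.

\begin{lemma}\label{lemma:disk}
For any two systems $(g_1,\dots,g_p)$ and $(h_1,\dots,h_p)$, there are $K\ge1$ and $\psi\in\cQ_K$ with $\psi\circ g_k=h_k$ on $\Delta$ for all $k$.
\end{lemma}
\begin{proof}
We may assume that $\Delta$ is centered at $0$.
Write $g_k=g_k(0)+g_k'(0)G_k$ and $h_k=h_k(0)+h_k'(0)H_k$.
Take smooth paths $c_k(t)$ in $\Delta^\circ$ from $g_k(0)$ to $h_k(0)$, with $c_1(t),\dots,c_p(t)$ distinct for each $t\in[0,1]$, and smooth paths $\gamma_k(t)$ in $\C\setminus\{0\}$ from $g_k'(0)$ to $h_k'(0)$.
For small $\varepsilon>0$, the functions
\[
z\mapsto c_k(t)+\gamma_k(t)\bigl\{(1-t)G_k(\varepsilon z)+tH_k(\varepsilon z)\bigr\}
\]
form a system for every $t$, because the term in braces is $\varepsilon(z+O(\varepsilon))$ in the $C^1$ norm near $\Delta$.
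This joins $(g_k(\varepsilon z))_k$ to $(h_k(\varepsilon z))_k$.
Letting $\varepsilon$ increase to $1$ at both ends, we obtain a piecewise smooth path of systems $(g_k^t)_k$ from $(g_k)_k$ to $(h_k)_k$.

On each smooth piece, extend the velocity fields $(\partial_tg_k^t)\circ(g_k^t)^{-1}$ from the disjoint sets $g_k^t(\Delta)$, by a cut-off, to a smooth time-dependent vector field with compact support in $\Delta^\circ$.
The flows of these fields compose to a diffeomorphism $\psi$ with $\psi\circ g_k=h_k$.
It preserves orientation and is the identity outside a compact subset of $\Delta^\circ$, so it is quasiconformal.
\end{proof}

\section{Proof of Theorem \ref{Thm:Julia}}
We write $d_H$ for the Hausdorff distance between non-empty compact subsets of $\C$.

\medskip
\noindent
{\bf Step 1: Substitution.}
In this step the disk $\Delta$ is arbitrary.

\begin{lemma}\label{lemma:subst}
Let $(g_1,\dots,g_p)$ and $(s_1,\dots,s_p)$ be systems, with each $s_k$ affine, and let $\psi\in\cQ_K$ satisfy $\psi\circ g_k=s_k$ on $\Delta$.
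For any $\varphi_1,\dots,\varphi_p\in\cQ_K$ there is $\varphi\in\cQ_K$, with the same $K$, such that $\varphi\circ g_k=s_k\circ\varphi_k$ on $\Delta$ for all $k$.
\end{lemma}
\begin{proof}
The mapping $s_k\circ\varphi_k\circ s_k^{-1}$ is quasiconformal on $\Chat$ and is the identity outside $s_k(\Delta)$.
Let $\varphi$ be $\psi$ followed by these $p$ mappings.
Then $\varphi$ is quasiconformal.
It equals $s_k\circ\varphi_k\circ g_k^{-1}$ on $g_k(\Delta)$, and it equals $\psi$ outside these sets.
Since the curves $g_k(\partial\Delta)$ have zero area, the dilatation of $\varphi$ is at most $K$ almost everywhere.
\end{proof}

For non-empty compact sets $E_k,F_k\subset\Delta$, this $\varphi$ maps $g_k(E_k)$ onto $s_k(\varphi_k(E_k))$.
Therefore
\begin{equation}\label{eqn:contract}
d_H\Bigl(\varphi\Bigl(\bigcup_k g_k(E_k)\Bigr),\ \bigcup_k s_k(F_k)\Bigr)\leq\max_k\,|s_k'|\,d_H\bigl(\varphi_k(E_k),F_k\bigr).
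\end{equation}

\medskip
\noindent
{\bf Step 2: An extremal problem.}
For the rest of this section, $\Delta=\{|z-\frac12|\leq\frac23\}$.

\begin{Pro}\label{Pro:criterion}
Let $\cE$ be a finite family of non-empty compact subsets of $\Delta$.
Suppose that each $E\in\cE$ can be written as
\begin{equation}\label{eqn:split}
E=g_1(E_1)\cup\dots\cup g_p(E_p)
\end{equation}
with some $p\geq2$, some system $(g_1,\dots,g_p)$ and some $E_1,\dots,E_p\in\cE$.
Then each $E\in\cE$ is sent onto $\cC$ by a quasiconformal self-mapping of $\Chat$.
\end{Pro}
\begin{proof}
For every $p\geq2$ there is an affine system $(s_1,\dots,s_p)$ with $|s_k'|\leq\frac13$ and $\cC=\bigcup_ks_k(\cC)$.
Indeed, for $p=2$ take $a(z)=z/3$ and $b(z)=(z+2)/3$.
To pass from $p$ to $p+1$, replace $s_p$ by $s_p\circ a$ and $s_p\circ b$.

For each $E\in\cE$, fix a decomposition (\ref{eqn:split}).
Lemma \ref{lemma:disk} gives $\psi_E$ with $\psi_E\circ g_k=s_k$.
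As $\cE$ is finite, all the $\psi_E$ lie in one $\cQ_K$.
Put
\[
\rho=\max_{E\in\cE}\ \min_{\varphi\in\cQ_K}d_H(\varphi(E),\cC).
\]
The minima exist because $\cQ_K$ is compact.
Given $E\in\cE$, choose $\varphi_k\in\cQ_K$ with $d_H(\varphi_k(E_k),\cC)\leq\rho$, and apply Lemma \ref{lemma:subst} with $\psi=\psi_E$.
By (\ref{eqn:contract}), the resulting $\varphi\in\cQ_K$ satisfies $d_H(\varphi(E),\cC)\leq\rho/3$.
Hence $\rho\leq\rho/3$, that is, $\rho=0$.
\end{proof}

\medskip
\noindent
{\bf Step 3: Cutting the Julia set.}
It remains to put $\cJ$ into such a family.
A Cantor set does not separate the sphere, so $\cF$ is connected.
By hyperbolicity, $\cF$ contains all the critical points and an attracting periodic point $z_0$, say of period $r$.
Normality and the identity theorem give $f^{rn}\to z_0$ locally uniformly on $\cF$.
Evaluating at $f(z_0)$, we get $f(z_0)=z_0$.
After a M\"obius conjugation, $z_0=\infty$, and $f^n\to\infty$ locally uniformly on $\cF$.

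The critical orbits together with $\infty$ thus form a compact subset of $\cF$.
Cover it by finitely many closed disks in $\cF$, one of them centered at $\infty$, and join these disks by arcs in $\cF$.
We obtain a continuum $W\subset\cF$.
After an affine conjugation, $W\supset\Chat\setminus\Delta^\circ$.

The components of $\Chat\setminus W$ are simply connected.
Finitely many of them, $U_1,\dots,U_m$, meet $\cJ$, and each $\cJ\cap U_j$ is compact.
Restricting a Riemann map onto $U_j$ to a large concentric disk, we find an embedding $\theta_j$ such that $D_j=\theta_j(\Delta)$ lies in $U_j$ and contains $\cJ\cap U_j$ in its interior.
Put also $\theta_0=\mathrm{id}$ and $D_0=\Delta$.
We claim that Proposition \ref{Pro:criterion} applies to the sets
\[
\cJ_j=\theta_j^{-1}(\cJ\cap D_j)\qquad(j=0,1,\dots,m).
\]
Since $\cJ_0=\cJ$, this will prove the theorem.

Let $D=D_1\cup\dots\cup D_m$.
The set $\Chat\setminus D^\circ$ is compact in $\cF$, so $f^n\to\infty$ uniformly on it.
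By this and Proposition \ref{Pro:onto}, we can fix $n$ such that
\begin{equation}\label{eqn:n}
f^{-n}(D)\subset D^\circ\qquad\text{and}\qquad f^{n-1}(D_i)\supset\cJ\quad(0\leq i\leq m).
\end{equation}
The critical values of $f^n$ lie in $W$.
Hence $f^n$ has $d^n$ univalent inverse branches $\beta$ on each $U_j$ $(1\leq j\leq m)$.
The sets $\beta(D_j)$, for all $j$ and $\beta$, are pairwise disjoint and lie in $D^\circ$.
Moreover,
\[
\cJ=f^{-n}(\cJ)=\bigcup_{j,\beta}\beta\circ\theta_j(\cJ_j).
\]

Fix $i\in\{0,\dots,m\}$.
Being connected, each $\beta(D_j)$ either lies in $D_i^\circ$ or misses $D_i$.
For those which lie in $D_i^\circ$, the embeddings $\theta_i^{-1}\circ\beta\circ\theta_j$ form a system, and
\[
\cJ_i=\bigcup_{\beta(D_j)\subset D_i^\circ}\theta_i^{-1}\circ\beta\circ\theta_j(\cJ_j).
\]
This union has at least two terms.
Indeed, a point $w\in\cJ$ has $d$ distinct preimages under $f$, all in $\cJ$.
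By (\ref{eqn:n}), $w$ has at least $d\geq2$ preimages under $f^n$ in $D_i$, whereas $f^n$ is injective on each $\beta(D_j)$.
This proves the claim.
\qed

\section{Proof of Theorem \ref{Thm:Random}}
Here we take $\Delta=\{|z-\frac12|\leq\frac{1+\delta}2\}$.
For $0<\lambda\leq\mu:=\frac{1-\delta}2$, put
\[
a_\lambda(z)=\lambda z,\qquad b_\lambda(z)=1+\lambda(z-1).
\]
Since $0,1\in\Delta^\circ$, the disks $a_\lambda(\Delta)$ and $b_\lambda(\Delta)$ increase with $\lambda$ and lie in $\Delta^\circ$.
They are disjoint because $\mu(1+\frac\delta2)<\frac12$.
So $(a_\lambda,b_\lambda)$ is a system.

Choose a smooth vector field with compact support in $\Delta^\circ$ which equals $z$ on $a_\mu(\Delta)$ and $z-1$ on $b_\mu(\Delta)$.
The choice, and hence the Lipschitz constant $L$ of the field, depends only on $\delta$.
By Gronwall's inequality, its flow $\psi^t$ is $e^{L|t|}$-bi-Lipschitz, so $\psi^t\in\cQ_{\exp(2L|t|)}$.
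If $\lambda\leq\mu$ and $e^t\lambda\leq\mu$, then
\[
\psi^t\circ a_\lambda=a_{e^t\lambda},\qquad\psi^t\circ b_\lambda=b_{e^t\lambda}\qquad\text{on }\Delta.
\]

Put $\lambda_n=(1-q_n)/2$ and $E_n=E((q_j)_{j\geq n})$, and define $\tilde\lambda_n$ and $\widetilde E_n$ from $\widetilde\omega$ in the same way.
Then $\tilde\lambda_n=e^{t_n}\lambda_n$ and $E_n=a_{\lambda_n}(E_{n+1})\cup b_{\lambda_n}(E_{n+1})$, and likewise for $\widetilde E_n$.
The numbers $K_n=\exp(2L\sup_{j\geq n}|t_j|)$ do not increase with $n$.

\medskip
\noindent
{\it Proof of (1).}
Fix $N$, and let $\varphi_N^N$ be the identity.
For $n=N-1,\dots,1$, let $\varphi_n^N\in\cQ_{K_n}$ be given by Lemma \ref{lemma:subst}, applied to $\psi^{t_n}$ with $\varphi_{n+1}^N$ substituted in both disks.
By (\ref{eqn:contract}),
\[
d_H(\varphi_1^N(E_1),\widetilde E_1)\leq2^{1-N}.
\]
A subsequence of $(\varphi_1^N)_N$ converges to some $\varphi\in\cQ_{K_1}$, and $\varphi(E(\omega))=E(\widetilde\omega)$.
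This proves (1) with $C(\delta)=2L$.
\qed

\medskip
\noindent
{\it Proof of (2).}
The disks $c_1\circ\dots\circ c_{n-1}(\Delta^\circ)$, where $c_j\in\{a_{\lambda_j},b_{\lambda_j}\}$, cover $E(\omega)$.
On each of them, $\varphi_1^N$ $(N\geq n)$ equals $\varphi_n^N$ composed on both sides with affine maps.
Hence the limit $\varphi$ is $K_n$-quasiconformal on their union.
If $t_n\to0$, then $K_n\to1$.
\qed

\section{Proof of the Corollary}
Let $\Delta$ be as in Proposition \ref{Pro:criterion}, and let $r\geq2$ be the rank of the group.
There are pairwise disjoint closed Jordan domains $B_{\pm1},\dots,B_{\pm r}$ and generators $\gamma_i=\gamma_{-i}^{-1}$ such that $\gamma_i$ maps the exterior of $B_{-i}$ onto $B_i^\circ$.
After a conjugation, all the $B_i$ lie in $\Delta^\circ$.

Choose embeddings $\theta_i$ such that $\theta_i(\Delta)$ lies in $B_i^\circ$ and contains the compact set $\bigcup_{j\neq-i}\gamma_i(B_j)$ in its interior.
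With $\Lambda_i=\theta_i^{-1}(\Lambda\cap B_i)$, we have
\[
\Lambda=\bigcup_i\theta_i(\Lambda_i),\qquad\Lambda_i=\bigcup_{j\neq-i}\theta_i^{-1}\circ\gamma_i\circ\theta_j(\Lambda_j).
\]
These are decompositions of the form (\ref{eqn:split}), with $2r$ and $2r-1$ terms.
By Proposition \ref{Pro:criterion}, a quasiconformal self-mapping of $\Chat$ sends $\Lambda$ onto $\cC$.
Corollary \ref{Cor:Schottky} now follows from Theorem \ref{Thm:Julia}.
\qed

\end{document}
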